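\documentclass[a4paper,11pt,reqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation*}{Notation}
\newtheorem*{plan*}{Plan of the paper}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
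\newcommand{\dd}{\,\mathrm{d}}
\numberwithin{equation}{section}

\begin{document}
\title{Malliavin calculus for gPAM: a proof by change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Cannizzaro, Friz and Gassiat on Malliavin differentiability and existence of densities for the generalized parabolic Anderson model in 2D. A Doss--Sussmann substitution turns the renormalized equation into a classical fixed point problem, whose solution is a $C^1$ function of data in a fixed Banach space. Differentiability then follows from the chain rule, and the density from Fubini's theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\xi$ be spatial white noise on $\T^2=\R^2/\Z^2$, let $\Hi=L^2(\T^2)$ be its Cameron--Martin space, and write $L=\partial_t-\Delta$. The generalized parabolic Anderson model (gPAM), its perturbation by $h\in\Hi$ and its tangent equation are formally
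\begin{equation}\label{eq:formal}
Lu=g(u)\xi,\qquad Lu^h=g(u^h)(\xi+h),\qquad Lv^h=g(u)h+v^hg'(u)\xi,
\end{equation}
with initial values $u_0$, $u_0$ and $0$. The products with $\xi$ are not classically defined. Following \cite{Hai,GIP}, one mollifies and subtracts a counterterm:
\begin{align}
Lu^h_\eps&=g(u^h_\eps)(\xi_\eps+h_\eps)-C_\eps(gg')(u^h_\eps),& u_\eps^h(0)&=u_0,\label{eq:ren}\\
Lv^h_\eps&=g(u_\eps)h_\eps+v^h_\eps\big(g'(u_\eps)\xi_\eps-C_\eps(gg')'(u_\eps)\big),& v^h_\eps(0)&=0.\label{eq:tan}
\end{align}
Here $u_\eps=u^0_\eps$, and $\xi_\eps,h_\eps$ are convolutions with $\eps^{-2}\varrho(\cdot/\eps)$, where $\varrho\in C_c^\infty(\R^2)$ has integral one. Let $G$ be the inverse of $-\Delta$ on mean-zero distributions, with $G1=0$. We allow any constants $C_\eps$ for which $C_\eps-\E|\nabla G\xi_\eps(0)|^2$ converges. Those of \cite{Hai} are of this kind (Appendix~\ref{app:models}).

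Our aim is a simple proof of the main result of Cannizzaro, Friz and Gassiat \cite[Theorem~1.1]{CFG}. We state it in precise form, with the non-degeneracy hypothesis of \cite[Theorem~5.4]{CFG}. Write $\B_t$ for the space of bounded continuous functions on $(0,t]\times\T^2$, with the supremum norm.

\begin{theorem}\label{thm:main}
Let $g\in C^3(\R)$ and $u_0\in L^\infty(\T^2)$. There is a set $\Omega_0$ of noises, of full measure and with $\Omega_0+\Hi=\Omega_0$, and for each $\xi\in\Omega_0$ there are a time $T(\xi)\in(0,\infty]$ and functions $u(\xi)$ and $v^h(\xi)$, $h\in\Hi$, on $(0,T(\xi))\times\T^2$, such that the following holds for every $t>0$.
\begin{enumerate}
\item[(i)] For each $h\in\Hi$, $u_\eps\to u$ and $v^h_\eps\to v^h$ in $\B_t$, in probability on $\{t<T(\xi)\}$. In the same sense, $u^h_\eps\to u^h:=u(\xi+h)$ on $\{t<T(\xi+h)\}$. If $T<\infty$, then $\|u(s)\|_\infty\to\infty$ as $s\uparrow T$.
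\item[(ii)] For each $\xi\in\Omega_0$, the set $\{f\in\Hi:t<T(\xi+f)\}$ is open. On it, $f\mapsto u(\xi+f)\in\B_t$ is continuously Fr\'echet differentiable, with derivative $h\mapsto v^h(\xi+f)$.
\item[(iii)] Suppose that $g\geq0$ and that $g(u_0)$ is not almost everywhere zero. Then for every $x\in\T^2$, the law of $u(t,x)$ on the event $\{t<T\}$ is absolutely continuous.
\item[(iv)] If $g$ is smooth, then $u,u^h,v^h$ are the reconstructions of the maximal modelled distributions solving \eqref{eq:formal}, on the gPAM regularity structure extended by a symbol for $h$.
\end{enumerate}
\end{theorem}

In (i), an approximation that has blown up by time $t$ is regarded as infinitely far from the limit. The proof has four main points.

\begin{itemize}
\item Let $\Phi$ be the flow of the vector field $g$, and let $X$ solve $LX=\xi-\int\xi$. The substitution $u=\Phi(X,w)$ cancels the singular term. The equation for $w$ contains only classically defined products, once the Wick square of $\nabla G\xi$ is given.
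\item The substitution creates a term $|\nabla w|^2$, which for bounded initial data has the non-integrable size $1/t$. We start $X$ from zero. The coefficient of this term is then almost $O(\sqrt t)$, and a plain contraction argument works.
\item The data of this contraction lie in a linear space, on which translation by $h$ acts as a quadratic polynomial. One integration by parts shows that this polynomial is continuous. Thus a single fixed point problem yields $u$, $u^h$, $v^h$ and differentiability. Neither modelled distributions nor the wavelet estimates of \cite{CFG} are needed for this.
\item The mean of $\xi$ is a Gaussian variable independent of the rest of $\xi$, and $u(t,x)$ has a strictly positive derivative with respect to it. Fubini's theorem therefore replaces the Bouleau--Hirsch criterion, together with the localization in the space of models that this criterion requires in \cite{CFG}.
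\end{itemize}

Parts (i)--(iii), including the existence of $u$, are proved without any result on singular SPDEs. Part (iv) is a statement about the objects of \cite{Hai}. Its proof uses Hairer's general fixed point theorem, and nothing else depends on it. No result of \cite{CFG} is invoked.

\medskip
{\bf Earlier proofs and extensions.} The method of \cite{CFG} was carried over to $\Phi^4_3$ by Gassiat and Labb\'e \cite{GL}, and to general subcritical equations by Sch\"onbauer \cite{Sch}, whose density theorem does not cover gPAM. Friz and Klose \cite{FK} obtain higher order expansions for gPAM, and Kalinichenko \cite{Kal} derives $\Hi$-differentiability from differentiability with respect to the model. All these works are set in regularity structures. Chouk and Friz \cite{CF} study translations of the enhanced noise in the paracontrolled setting. Our argument is less general than these theories, since it uses that the equation is scalar and that $\xi$ has regularity close to $-1$. For bounded $g$ with bounded derivatives it is now known that $T=\infty$ \cite{CFW,SZZ,ES}. We do not use this, and impose no growth condition.

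\medskip
{\bf Origin of the ideas.} The substitution is that of Doss \cite{Doss} and Sussmann \cite{Sus}. For $g(u)=u$ it is a version of the exponential transform of Hairer and Labb\'e \cite{HL}, the closest precedent for Section~\ref{sec:frame}. To our recollection, a nonlinear change of unknown for gPAM is also discussed, by way of motivation, in the lectures \cite{GP}. We claim no novelty for the substitution itself. The iteration that spreads positivity in Section~\ref{sec:dens} is the one of \cite[Theorem~5.1]{CFG}, which is in the spirit of Mueller \cite{Mue}; we give it in full. Lemma~\ref{lem:fubini} is the simplest case of the classical stratification method \cite{DLS}, and Lemma~\ref{lem:noise} is standard, see \cite{HL}. The extended structure in Appendix~\ref{app:models} is that of \cite{CFG}.

\begin{plan*}
Section~\ref{sec:gauss} contains the density criterion. Section~\ref{sec:frame} constructs a deterministic $C^1$ solution map. Parts (i) and (ii) are deduced in Section~\ref{sec:diff}, and part (iii) in Section~\ref{sec:dens}. The appendices treat the Wick square and part (iv).
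\end{plan*}

\begin{notation*}
We write $P_t=e^{t\Delta}$, and $\bar f$ for the mean of $f$. The norm of the H\"older--Besov space $\CC^\beta(\T^2)$ is $\|\cdot\|_\beta$, with the conventions $\CC^0=L^\infty$ and $\CC^1=W^{1,\infty}$. For $-2<\beta<0$ it is equivalent to
\begin{equation}\label{eq:test}
\sup_{x,\lambda,\varphi}\lambda^{-\beta}|\langle f,\varphi_x^\lambda\rangle|,\qquad \varphi^\lambda_x=\lambda^{-2}\varphi((\cdot-x)/\lambda),
\end{equation}
where $\lambda\in(0,1]$ and $\varphi$ is smooth, supported in the unit ball, with $\|\varphi\|_{C^2}\leq1$. We use the following classical estimates, for $0<t\leq1$ (see \cite[Chapter~2]{BCD} and \cite[Appendix~A]{GIP}):
\begin{align}
\|f_1f_2\|_{-\beta}&\lesssim\|f_1\|_\sigma\|f_2\|_{-\beta},&&0<\beta<\sigma<1,\label{eq:prod}\\
\|P_tf\|_\sigma&\lesssim t^{-(\sigma-\beta)/2}\|f\|_\beta,&&-1<\beta\leq\sigma<2,\label{eq:heat}\\
\|f-P_tf\|_\infty&\lesssim t^{\beta/2}\|f\|_\beta,&&0<\beta<1.\label{eq:heat2}
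\end{align}
Throughout we fix $\kappa\in(0,\frac15)$ and set $\alpha=3\kappa$ and $\theta=(1-5\kappa)/2>0$.
\end{notation*}

\section{Gaussian tools in brief}\label{sec:gauss}

We realize $\xi$ as the identity map on $\Omega=H^{-2}(\T^2)$, equipped with the white noise measure $\PR$. A functional $F$ is \emph{locally $\Hi$-differentiable} at $\xi$ if $h\mapsto F(\xi+h)$ is $C^1$ near $0\in\Hi$. This is the notion of Malliavin differentiability used in \cite{CFG}. Theorem~\ref{thm:main}(ii) gives it for $F=u(t,x)$ on $\{t<T\}$, with $\langle DF,h\rangle_\Hi=v^h(t,x)$. For the density we only need the direction $h=1$.

\begin{lemma}\label{lem:fubini}
Let $A\subset\Omega$ and $F:A\to\R$ be Borel. Suppose that for every $\xi\in\Omega$ the set $I_\xi=\{m\in\R:\xi+m\in A\}$ is open, and that $m\mapsto F(\xi+m)$ is $C^1$ on $I_\xi$ with nowhere vanishing derivative. Then $\PR(A\cap\{F\in\Lambda\})=0$ for every Lebesgue-null Borel set $\Lambda\subset\R$.
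\end{lemma}

\begin{proof}
On each of the countably many components of $I_\xi$, the map $m\mapsto F(\xi+m)$ has a $C^1$ inverse. Hence $\{m\in I_\xi:F(\xi+m)\in\Lambda\}$ is Lebesgue-null. Since $\bar\xi$ is a standard Gaussian independent of $\xi-\bar\xi$, Fubini's theorem concludes the proof.
\end{proof}

\section{The deterministic framework}\label{sec:frame}

\subsection{Enhanced noises}

Let $E$ be the closure of $\R\times C^\infty\times C^\infty$ in $\R\times\CC^{1-\kappa}\times\CC^{-2\kappa}$. It is a separable Banach space. To a smooth $\y=(m,Y,Z)\in E$ and $u_0\in L^\infty$ we associate the equation
\begin{equation}\label{eq:smooth}
Lu=g(u)(m-\Delta Y)+(gg')(u)\,(Z-|\nabla Y|^2),\qquad u(0)=u_0.
\end{equation}
The equation for $u_\eps$ is the case
\begin{equation}\label{eq:lift}
\y=\y_\eps(\xi):=\big(\bar\xi,\ G\xi_\eps,\ |\nabla G\xi_\eps|^2-C_\eps\big).
\end{equation}
Equation \eqref{eq:smooth} is an autonomous semilinear heat equation with locally Lipschitz nonlinearity. Its bounded mild solutions, which we call \emph{classical}, are unique, can be concatenated in time, and obey the comparison principle. We write $S(u_0,\y)$ for the classical solution and $S_t(u_0,\y)$ for its value at time $t$. The goal of this section is to extend $S$ to all $\y\in E$. A continuous extension to an open subset of $L^\infty\times E$ is unique, by density.

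\subsection{The change of variables}

In this subsection $g\in C^3$ has compact support. Its flow $\Phi\in C^3(\R^2)$ is defined by
\[
\partial_a\Phi(a,b)=g(\Phi(a,b)),\qquad\Phi(0,b)=b.
\]
With subscripts for derivatives, $\Phi_b(a,b)=\exp\int_0^ag'(\Phi(r,b))\dd r>0$, and
\begin{equation}\label{eq:flow}
\Phi_{aa}=(gg')(\Phi),\qquad\Phi_{ab}=g'(\Phi)\Phi_b,\qquad g(\Phi)=g(b)\Phi_b,\qquad\Phi_{bb}=a\,q(a,b)\,\Phi_b,
\end{equation}
where $q(a,b)=\int_0^1(g''(\Phi)\Phi_b)(ra,b)\dd r$ is $C^1$. The third identity holds because both sides solve $\partial_az=g'(\Phi)z$ with $z(0)=g(b)$. The fourth follows by differentiating $\log\Phi_b$.

For $\y=(m,Y,Z)\in E$ and $t>0$, put
\[
X(t)=Y-P_tY,\qquad\tilde Z(t)=Z-\nabla P_tY\cdot\nabla(X(t)+Y).
\]
By \eqref{eq:prod}--\eqref{eq:heat2}, for $t\leq1$,
\begin{equation}\label{eq:X}
\begin{gathered}
\|X(t)\|_{1-\kappa}\lesssim\|Y\|_{1-\kappa},\qquad\|X(t)\|_\infty\lesssim t^{(1-\kappa)/2}\|Y\|_{1-\kappa},\\
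\|\tilde Z(t)\|_{-2\kappa}\lesssim\|Z\|_{-2\kappa}+t^{-2\kappa}\|Y\|_{1-\kappa}^2.
\end{gathered}
\end{equation}
The last term comes from a bilinear bound, using $\|\nabla P_tY\|_\alpha\lesssim t^{-2\kappa}\|Y\|_{1-\kappa}$. Define
\begin{equation}\label{eq:N}
N(w,\y)=m\,g(w)+g'(\Phi(X,w))\big(g(w)\tilde Z+2\nabla w\cdot\nabla X\big)+X\,q(X,w)\,|\nabla w|^2.
\end{equation}

\begin{lemma}\label{lem:doss}
Let $\y$ be smooth. If $w$ is $C^{1,2}$ for $t>0$ and $Lw=N(w,\y)$, then $u=\Phi(X,w)$ satisfies the differential equation in \eqref{eq:smooth}.
\end{lemma}

\begin{proof}
We have $LX=-\Delta Y$ and $\tilde Z=Z+|\nabla X|^2-|\nabla Y|^2$. The chain rule and \eqref{eq:flow} give
\begin{align*}
Lu&=-g(u)\Delta Y-(gg')(u)|\nabla X|^2+\Phi_b\big(Lw-2g'(u)\nabla w\cdot\nabla X-Xq(X,w)|\nabla w|^2\big)\\
&=-g(u)\Delta Y-(gg')(u)|\nabla X|^2+\Phi_b\,g(w)\big(m+g'(u)\tilde Z\big).
\end{align*}
Since $\Phi_b\,g(w)=g(u)$, this is \eqref{eq:smooth}.
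\end{proof}

\subsection{Weighted spaces and the fixed point}

For $\tau\in(0,1]$, let $\A$, $\W$ and $\NN$ be the Banach spaces of continuous maps from $(0,\tau]$ to $\CC^\alpha$, $\CC^{1+\alpha}$ and $\CC^{-2\kappa}$ respectively, with finite norms
\begin{gather*}
\|f\|_\A=\sup_{t\leq\tau}\big(\|f(t)\|_\infty+t^{\alpha/2}\|f(t)\|_\alpha\big),\qquad
\|w\|_\W=\|w\|_\A+\|\sqrt t\,\nabla w\|_\A,\\
\|f\|_\NN=\sup_{t\leq\tau}t^{(1+\alpha)/2}\|f(t)\|_{-2\kappa}.
\end{gather*}
The space $\A$ is an algebra. By \eqref{eq:heat}, the function $Pu_0:t\mapsto P_tu_0$ satisfies $\|Pu_0\|_\W\leq c_0\|u_0\|_\infty$, and $Jf(t)=\int_0^tP_{t-s}f(s)\dd s$ satisfies
\begin{equation}\label{eq:J}
\|Jf\|_\W\lesssim\tau^\theta\|f\|_\NN.
\end{equation}
Indeed, for $\sigma\in\{0,\alpha,1,1+\alpha\}$ we have $\sigma/2+\kappa<1$, so that
\[
t^{\sigma/2}\|Jf(t)\|_\sigma\lesssim\|f\|_\NN\;t^{\sigma/2}\int_0^t(t-s)^{-\sigma/2-\kappa}s^{-(1+\alpha)/2}\dd s\lesssim t^\theta\|f\|_\NN.
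\]
Continuity in $t$ follows by substituting $s=rt$ and using dominated convergence.

Call a map between these spaces \emph{regular} if it is $C^1$, and if it and its derivative are bounded on bounded sets, uniformly in $\tau\leq1$. Multilinear maps with bounds uniform in $\tau$ are regular, and so are compositions of regular maps.

\begin{lemma}\label{lem:N}
For $g\in C^3$ with compact support, $N:\W\times E\to\NN$ is regular.
\end{lemma}

\begin{proof}
We first consider composition operators $f\mapsto F(f)$, where $f$ may be vector valued. If $F$ is continuous, this operator is continuous on $\B_\tau$ and bounded on bounded sets. If $F\in C^1$, the same holds on $\A$, because at each time
\[
F(f(x))-F(f(y))=(f(x)-f(y))\cdot\int_0^1\nabla F\big(rf(x)+(1-r)f(y)\big)\dd r,
\]
and $\nabla F$ is uniformly continuous on compact sets. Apply these facts to $\nabla F$ in the identity $F(f+f_1)-F(f)=f_1\cdot\int_0^1\nabla F(f+rf_1)\dd r$. As $\B_\tau$ and $\A$ are algebras, composition with $F$ is regular on $\B_\tau$ if $F\in C^1$, and on $\A$ if $F\in C^2$.

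By \eqref{eq:X}, $\y\mapsto X\in\A$ is bounded and linear. Hence $g(w)\in\A$, $g'(\Phi(X,w))\in\A$ and $q(X,w)\in\B_\tau$ are regular functions of $(w,\y)$. Apart from its last term, \eqref{eq:N} is a sum of products $f\zeta$, where $(f,\zeta)$ is one of
\[
\big(g(w),\ m\big),\qquad\big(g'(\Phi(X,w))\,g(w),\ \tilde Z\big),\qquad\big(2g'(\Phi(X,w))\sqrt t\,\nabla w,\ t^{-1/2}\nabla X\big).
\]
These products are regular by \eqref{eq:X} and the following consequence of \eqref{eq:prod}:
\[
\|f\zeta\|_\NN\lesssim\|f\|_\A\,\sup_{t\leq\tau}\sqrt t\,\|\zeta(t)\|_{-2\kappa}.
\]
The last term is regular because, by the second bound in \eqref{eq:X},
\[
t^{(1+\alpha)/2}\big\|(Xf\,\nabla w_1\cdot\nabla w_2)(t)\big\|_\infty\lesssim t^{\kappa}\,\|Y\|_{1-\kappa}\|f\|_{\B_\tau}\|w_1\|_\W\|w_2\|_\W.\qedhere
\]
\end{proof}

We return to a general $g\in C^3$, and set $\U_R=\{(u_0,\y):\|u_0\|_\infty<R,\ \|\y\|_E<R\}$.

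\begin{proposition}\label{prop:local}
For every $R>0$ there are $\tau_R\in(0,1]$ and $c_R<\infty$ such that the following holds for $\tau\leq\tau_R$. For $(u_0,\y)\in\U_R$ with $\y$ smooth, the classical solution exists on $(0,\tau]$ and is bounded by $R+1$. It extends to a $C^1$ map $S:\U_R\to\B_\tau$, and on $\U_R$
\begin{equation}\label{eq:close}
\|D_{u_0}S_\tau-P_\tau\|_{L^\infty\to L^\infty}\leq c_R\tau^\theta.
\end{equation}
\end{proposition}

\begin{proof}
Modify $g$ outside $[-R-1,R+1]$ so that it has compact support, and consider
\begin{equation}\label{eq:fix}
w=Pu_0+JN(w,\y).
\end{equation}
By \eqref{eq:J} and Lemma~\ref{lem:N}, both $JN$ and its derivative are $O(\tau^\theta)$ for $\|w\|_\W\leq c_0R+1$ and $\|\y\|_E<R$. Choose $\tau_R$ so that both have norm at most $\frac12$. The right side of \eqref{eq:fix} is then a contraction of this ball of $\W$. By the implicit function theorem, its fixed point $w$ is a $C^1$ function of $(u_0,\y)\in\U_R$. Moreover
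\begin{equation}\label{eq:w}
\|w(t)-P_tu_0\|_\infty=O(t^\theta),\qquad D_{u_0}w=(1-JD_wN)^{-1}P=P+O(\tau^\theta),
\end{equation}
the latter as operators from $L^\infty$ to $\W$.

Set $u=\Phi(X,w)$. This is a $C^1$ function of $(u_0,\y)$ with values in $\B_\tau$. By \eqref{eq:X}, both $u-w$ and $\Phi_b(X,w)-1$ are $O(t^\theta)$, uniformly in space. As $D_{u_0}u=\Phi_b(X,w)D_{u_0}w$, we obtain \eqref{eq:close}. After decreasing $\tau_R$ we also have $|u|,|w|\leq R+1$, so $u$ and $w$ stay where $g$ was not modified.

If $\y$ is smooth, then $N(w,\y)$ is continuous from $(0,\tau]$ to $\CC^\alpha$. By Schauder theory $w$ is $C^{1,2}$ for $t>0$, and Lemma~\ref{lem:doss} applies. Since $u$ is bounded and $\|u(t)-P_tu_0\|_\infty\to0$ as $t\to0$, it is the classical solution.
\end{proof}

\subsection{Continuation up to the explosion time}

Let $\OO_t$ be the set of points of $L^\infty\times E$ that have a neighbourhood in which the classical solutions, for all smooth $\y$, exist on $(0,t]$ and are uniformly bounded. These sets are open by definition, and decrease with $t$. Put
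\[
T(u_0,\y)=\sup\{t:(u_0,\y)\in\OO_t\}.
\]
This time is positive by Proposition~\ref{prop:local}.

\begin{proposition}\label{prop:global}
The classical solution extends to a $C^1$ map $S:\OO_t\to\B_t$. If $(u_0,\y)\in\OO_s$, $(S_s(u_0,\y),\y)\in\U_R$ and $\tau\leq\tau_R$, then $(u_0,\y)\in\OO_{s+\tau}$ and
\begin{equation}\label{eq:semigroup}
S_{s+\tau}(u_0,\y)=S_\tau(S_s(u_0,\y),\y).
\end{equation}
Moreover $\OO_t=\{t<T\}$, and if $T<\infty$ then $\|S_s(u_0,\y)\|_\infty\to\infty$ as $s\uparrow T$.
\end{proposition}

\begin{proof}
Near a point of $\OO_t$, the data and the classical solutions are bounded by $R-1$ for some $R$. Divide $(0,t]$ into intervals of length at most $\tau_R$. On each of them apply the map of Proposition~\ref{prop:local}, starting from the final value on the preceding one. By induction, each step is $C^1$ in $(u_0,\y)$ and gives the classical solution for smooth $\y$. By density it is bounded by $R-1$, so the next step is defined. The concatenation is a $C^1$ map into the bounded functions. It takes values in the closed subspace $\B_t$, again by density.

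The hypotheses of the second assertion are open conditions on $(u_0,\y)$. So Proposition~\ref{prop:local} continues all nearby classical solutions from time $s$ to time $s+\tau$, with bound $R+1$. This gives $(u_0,\y)\in\OO_{s+\tau}$, and \eqref{eq:semigroup} follows from the classical case by continuity. In particular $\OO_t=\{t<T\}$. Finally, if $T<\infty$ and $R>\|\y\|_E$, the same assertion forces $\|S_s(u_0,\y)\|_\infty\geq R$ whenever $T-\tau_R<s<T$.
\end{proof}

\section{Differentiating in Cameron--Martin directions}\label{sec:diff}

\subsection{Translation of enhanced noises}

For smooth $h$ and smooth $\y=(m,Y,Z)$, let $k=Gh$ and
\[
\Theta'_h\y=(\bar h,\ k,\ 2\nabla Y\cdot\nabla k),\qquad\Theta_h\y=\y+\Theta'_h\y+(0,0,|\nabla k|^2).
\]
Expanding the square in \eqref{eq:lift} gives, for all $\xi\in\Omega$ and $h\in\Hi$,
\begin{equation}\label{eq:shift}
\y_\eps(\xi+h)=\Theta_{h_\eps}\y_\eps(\xi).
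\end{equation}

\begin{lemma}\label{lem:trans}
We have $\|k\|_{1-\kappa}\lesssim\|h\|_{L^2}$ and $\|\nabla Y\cdot\nabla k\|_{-2\kappa}\lesssim\|Y\|_{1-\kappa}\|h\|_{L^2}$. Consequently $\Theta$ and $\Theta'$ extend to continuous polynomial maps $\Hi\times E\to E$ of degree two.
\end{lemma}

\begin{proof}
The Sobolev embeddings $H^2\subset W^{1,2/\kappa}\subset\CC^{1-\kappa}$ give
\[
\|\Delta k\|_{L^2}+\|\nabla k\|_{L^{2/\kappa}}+\|k\|_{1-\kappa}\lesssim\|h\|_{L^2}.
\]
Integrating by parts and using H\"older's inequality,
\begin{align*}
|\langle\nabla Y\cdot\nabla k,\varphi^\lambda_x\rangle|&=\big|\big\langle Y-Y(x),\ \varphi_x^\lambda\Delta k+\nabla\varphi^\lambda_x\cdot\nabla k\big\rangle\big|\\
&\lesssim\lambda^{1-\kappa}\|Y\|_{1-\kappa}\big(\lambda^{-1}\|\Delta k\|_{L^2}+\lambda^{-1-\kappa}\|\nabla k\|_{L^{2/\kappa}}\big)\\
&\lesssim\lambda^{-2\kappa}\|Y\|_{1-\kappa}\|h\|_{L^2}.
\end{align*}
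By \eqref{eq:test} this is the second bound. Taking $Y$ of the form $Gh_1$ handles the term $|\nabla k|^2$.
\end{proof}

\subsection{The solution and its Malliavin derivative}

\begin{lemma}\label{lem:noise}
As $\eps\to0$, $\y_\eps(\xi)$ converges in probability in $E$.
\end{lemma}

\begin{proof}
This is a short Gaussian computation, given in Appendix~\ref{app:noise}.
\end{proof}

Fix a sequence $\eps_n\to0$ along which the convergence is almost sure. Let $\Omega_0$ be the Borel set of all $\xi\in\Omega$ for which $\y_{\eps_n}(\xi)$ converges in $E$, and call the limit $\y(\xi)$. Since $h_\eps\to h$ in $\Hi$, Lemma~\ref{lem:trans} and \eqref{eq:shift} show that $\Omega_0+\Hi=\Omega_0$, and that
\begin{equation}\label{eq:shift2}
\y(\xi+h)=\Theta_h\y(\xi)\qquad\text{for all }\xi\in\Omega_0,\ h\in\Hi.
\end{equation}
For $\xi\in\Omega_0$ and $\y=\y(\xi)$, we define
\begin{equation}\label{eq:def}
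T(\xi)=T(u_0,\y),\qquad u(\xi)=S(u_0,\y),\qquad v^h(\xi)=D_\y S(u_0,\y)[\Theta'_h\y].
\end{equation}
By Proposition~\ref{prop:global}, both $u$ and $v^h$ belong to $\B_t$ for every $t<T(\xi)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
By \eqref{eq:shift2}, $f\mapsto\y(\xi+f)$ is a continuous polynomial on $\Hi$. Applying \eqref{eq:shift2} at $\xi+f$ shows that its derivative at $f$ is $h\mapsto\Theta'_h\y(\xi+f)$. Since $\OO_t$ is open and $S$ is $C^1$ on it, (ii) follows by the chain rule.

By \eqref{eq:lift} and \eqref{eq:shift}, $u^h_\eps=S(u_0,\Theta_{h_\eps}\y_\eps)$. If $(u_0,\y_\eps)\in\OO_t$, then $\delta\mapsto u^{\delta h}_\eps\in\B_t$ is therefore $C^1$ near $\delta=0$. Differentiating the mild form of \eqref{eq:ren} shows that its derivative at $0$ solves \eqref{eq:tan}. Hence
\[
v^h_\eps=D_\y S(u_0,\y_\eps)[\Theta'_{h_\eps}\y_\eps].
\]
Now $(h_\eps,\y_\eps)\to(h,\y)$ in probability, the maps $\Theta$ and $\Theta'$ are continuous, and $S$ and $DS$ are continuous on the open set $\OO_t$. This gives the convergences in (i). The blow-up criterion is part of Proposition~\ref{prop:global}.
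\end{proof}

\begin{remark}
One may leave $h$ unmollified in \eqref{eq:ren} and \eqref{eq:tan}. Since $\|P_t\|_{L^2\to L^\infty}\lesssim t^{-1/2}$ is integrable at $0$, the mild equation for $S(u_0,\Theta_h\y_\eps)$ extends from smooth $h$ to $h\in\Hi$ by continuity. The rest of the proof is unchanged.
\end{remark}

\section{Density of the value at a point}\label{sec:dens}

\subsection{Strict positivity}

Since $\Theta'_1\y=(1,0,0)$, the derivative in the constant direction is $v^1=\partial_mS$. The comparison principle makes it nonnegative, and \eqref{eq:close} will make it positive.

\begin{proposition}\label{prop:pos}
Suppose that $g\geq0$ and that $g(u_0)$ is not almost everywhere zero. If $(u_0,\y)\in\OO_t$, then $v=\partial_mS(u_0,\y)$ satisfies $v(t,x)>0$ for every $x\in\T^2$.
\end{proposition}

\begin{proof}
Let $u=S(u_0,\y)$, and take $R$ larger than $\|u_0\|_\infty$, $\|u\|_{\B_t}$ and $\|\y\|_E$.

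\emph{Step 1: monotonicity.} By comparison, the classical solution of \eqref{eq:smooth} is nondecreasing in $u_0$ and, as $g\geq0$, in $m$. So for smooth data $\partial_mS\geq0$, and $D_{u_0}S$ preserves nonnegativity. Both properties extend to all data by continuity of $DS$. In particular $v\geq0$. Differentiating \eqref{eq:semigroup} in $m$ and dropping the nonnegative term $\partial_mS_\tau(u(s),\y)$ gives
\begin{equation}\label{eq:super}
v(s+\tau)\geq D_{u_0}S_\tau(u(s),\y)\,v(s),\qquad0<s<s+\tau\leq t,\quad\tau\leq\tau_R.
\end{equation}

\emph{Step 2: $v$ is positive somewhere before time $t$.} Suppose that $v=0$ on $(0,\tau]\times\T^2$, where $\tau<\min(t,\tau_R)$. Let $w$ be the fixed point in \eqref{eq:fix}. As $v=\Phi_b(X,w)\partial_mw$, we have $\partial_mw=0$. Differentiating \eqref{eq:fix} in $m$ then gives $J(g(w))=0$. Since $g(w)$ is continuous and nonnegative, $g(w)=0$. By \eqref{eq:w}, $w(s)\to u_0$ in $L^1$ as $s\to0$. So $g(u_0)=0$ almost everywhere, a contradiction.

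Hence there are $s_0\in(0,t)$, $x_0\in\T^2$ and $a_0,r_0>0$ with $v(s_0)\geq a_0\chi_{r_0}$. Here $\chi_r$ is the indicator function of the open ball of radius $r$ around $x_0$ in $\T^2$.

\emph{Step 3: positivity spreads.} For $r\geq\sqrt\tau$ we have
\begin{equation}\label{eq:ball}
P_\tau\chi_r\geq\tfrac1{40}\,\chi_{r+\sqrt\tau}.
\end{equation}
To see this, lift to $\R^2$. If $|y-x_0|<r+\sqrt\tau$, then $B(x_0,r)\cap B(y,3\sqrt\tau)$ contains a disc of radius $\sqrt\tau$. The heat kernel centred at $y$ gives this disc mass at least $\frac14e^{-9/4}>\frac1{40}$.

Take $\tau=(t-s_0)/n$, with $n$ so large that $\tau\leq\min(\tau_R,r_0^2)$, $c_R\tau^\theta\leq\frac1{80}$ and $n\sqrt\tau>1$. By \eqref{eq:super}, \eqref{eq:close}, \eqref{eq:ball} and $v\geq0$, for $a>0$, $r\geq r_0$ and $s_0\leq s\leq t-\tau$,
\[
v(s)\geq a\chi_r\quad\Longrightarrow\quad v(s+\tau)\geq\tfrac a{80}\,\chi_{r+\sqrt\tau}.
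\]
After $n$ steps the radius exceeds the diameter of $\T^2$, so $v(t)\geq80^{-n}a_0$ everywhere.
\end{proof}

\subsection{Absolute continuity}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $A=\{\xi\in\Omega_0:t<T(\xi)\}$ and $F(\xi)=u(\xi)(t,x)$. Both are Borel, since $\y(\xi)$ is a pointwise limit of continuous maps on $\Omega_0$. If $\xi\notin\Omega_0$, then $I_\xi$ is empty. If $\xi\in\Omega_0$, part (ii) shows that $I_\xi$ is open and that $m\mapsto F(\xi+m)$ is $C^1$ on it. Its derivative $v^1(\xi+m)(t,x)$ is positive by Proposition~\ref{prop:pos}. Lemma~\ref{lem:fubini} now applies.
\end{proof}

\appendix

\section{The Wick square}\label{app:noise}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
Let $Y_\eps=G\xi_\eps$ and $Q_\eps=|\nabla Y_\eps|^2-\E|\nabla Y_\eps|^2$. As $Y_\eps$ has mean zero, it suffices to show that $\nabla Y_\eps$ and $Q_\eps$ are Cauchy in $L^p(\Omega;\CC^{-\kappa})$ for some $p$.

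The Fourier coefficients of $\nabla Y_\eps$ are $a_\eps(l)\hat\xi(l)$, $l\in\Z^2\setminus\{0\}$, where $|a_\eps(l)|\lesssim|l|^{-1}$ and each $a_\eps(l)$ converges as $\eps\to0$. For $f=Q_\eps-Q_{\eps'}$, Wick's formula gives
\begin{align*}
\E|\hat f(n)|^2&=2\sum_{l\neq0,n}\big|a_\eps(l)\cdot a_\eps(n-l)-a_{\eps'}(l)\cdot a_{\eps'}(n-l)\big|^2\\
&\lesssim\sum_{l\neq0,n}\frac1{|l|^2|n-l|^2}\lesssim\frac{\log(2+|n|)}{1+|n|^2}.
\end{align*}
For each $n$, the left side tends to $0$ as $\eps,\eps'\to0$, by dominated convergence. The same bound and the same limit hold for $f=\partial_i(Y_\eps-Y_{\eps'})$.

In both cases $f$ is stationary. Its Littlewood--Paley blocks therefore satisfy $\E|\Delta_jf(x)|^2\lesssim j+2$ for $j\geq-1$, and each of these variances tends to $0$. Since $f$ lies in a Wiener chaos of order at most two, Bernstein's inequality and Gaussian hypercontractivity give
\[
\E\|f\|_{-\kappa}^p\lesssim\sum_{j\geq-1}2^{j(2-\kappa p)}\,\E\|\Delta_jf\|_{L^p}^p\lesssim\sum_{j\geq-1}2^{j(2-\kappa p)}\big(\E|\Delta_jf(0)|^2\big)^{p/2}.
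\]
For $p>2/\kappa$, the right side tends to $0$ by dominated convergence.
\end{proof}

\section{Models and identification of the solutions}\label{app:models}

Here we prove Theorem~\ref{thm:main}(iv), in the terminology of \cite{Hai}. The extended structure has two noise symbols $\Xi_1=\Xi$ and $\Xi_2=H$, both of homogeneity $-1-\kappa$. It is spanned by
\[
\Xi_j,\qquad\I(\Xi_i)\Xi_j,\qquad\mathsf X_l\Xi_j,\qquad\mathbf 1,\qquad\I(\Xi_i),\qquad\mathsf X_l\qquad(i,j,l\in\{1,2\}),
\]
of homogeneities $-1-\kappa$, $-2\kappa$, $-\kappa$, $0$, $1-\kappa$ and $1$.

Let $K$ denote convolution with Hairer's truncated heat kernel, acting on time-independent distributions. Then $-\Delta K$ is the identity plus convolution with a smooth function, so $K-G$ is convolution with a smooth function. In particular, Hairer's constant $\E[\xi_\eps K\xi_\eps]$ differs from $\E[\xi_\eps G\xi_\eps]=\E|\nabla G\xi_\eps|^2$ by a convergent quantity.

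For smooth functions $\xi_1,\xi_2$ on $\T^2$ and $C\in\R$, the renormalized canonical model is given by
\begin{equation}\label{eq:model}
\begin{gathered}
\Pi_x\Xi_j=\xi_j,\qquad\Pi_x\I(\Xi_i)=K\xi_i-K\xi_i(x),\\
\Pi_x\big(\I(\Xi_i)\Xi_j\big)=(K\xi_i-K\xi_i(x))\,\xi_j-C\delta_{i1}\delta_{j1},
\end{gathered}
\end{equation}
with the usual action on polynomials. The nontrivial entries of $\Gamma_{xy}$ are the increments of $K\xi_i$ and of the coordinates.

\begin{lemma}\label{lem:model}
For every $\xi\in\Omega_0$ and $h\in\Hi$, the models \eqref{eq:model} with $(\xi_1,\xi_2,C)=(\xi_{\eps_n},h_{\eps_n},C_{\eps_n})$ converge to an admissible model.
\end{lemma}

\begin{proof}
Admissible models form a complete space, so it suffices to show that the sequence is Cauchy. Suppressing $n$, write $\y_{\eps_n}(\xi)=(m,Y_1,Z)$ and $Y_2=G\xi_2$. Then $Y_i$ converges in $\CC^{1-\kappa}$, $\xi_i=\bar\xi_i-\Delta Y_i$ converges in $\CC^{-1-\kappa}$, and $K\xi_i-Y_i$ converges in $C^\infty$. This settles $\Gamma$ and all symbols other than $\I(\Xi_i)\Xi_j$.

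For these four symbols we may replace $K\xi_i$ by $Y_i$ and $\xi_j$ by $-\Delta Y_j$. Indeed, the errors are $\xi_j$ times a smooth function vanishing at $x$, and $\bar\xi_j(Y_i-Y_i(x))$. Both are $O(\lambda^{-\kappa})$ when tested against $\varphi_x^\lambda$. With $A_i=Y_i-Y_i(x)$, what remains is $-A_1\Delta Y_2$, $-A_2\Delta Y_2$ and
\begin{align*}
-A_1\Delta Y_1-C&=Z-\tfrac12\Delta(A_1^2),\\
-A_2\Delta Y_1&=A_1\Delta Y_2+2\nabla Y_1\cdot\nabla Y_2-\Delta(A_1A_2).
\end{align*}
The terms $Z$ and $\nabla Y_1\cdot\nabla Y_2$ converge in $\CC^{-2\kappa}$, the latter by Lemma~\ref{lem:trans}. For the others, the Cauchy--Schwarz inequality and integration by parts give
\begin{align*}
|\langle A_i\Delta Y_2,\varphi^\lambda_x\rangle|&\lesssim\lambda^{-\kappa}\|Y_i\|_{1-\kappa}\|\xi_2\|_{L^2},\\
|\langle\Delta(A_iA_j),\varphi_x^\lambda\rangle|&\lesssim\lambda^{-2\kappa}\|Y_i\|_{1-\kappa}\|Y_j\|_{1-\kappa}.
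\end{align*}
These bounds, and those on the errors, are bilinear in convergent quantities. They therefore give the Cauchy property.
\end{proof}

With Hairer's constants, the restriction of the limit to the symbols without $H$ is almost surely his gPAM model, since it is the limit of the same approximations.

We now recall the general fixed point theorem \cite[Theorem~7.8, Proposition~7.11, Corollary~7.12]{Hai}; for bounded initial data see also \cite[Theorem~3.10, Proposition~3.11]{HP}. Let $F_1,F_2:\R^d\to\R^d$ be smooth, let $z_0\in L^\infty(\T^2;\R^d)$, and let $1+\kappa<\gamma<\frac43$. For every admissible model, the equation
\begin{equation}\label{eq:abstract}
U=\mathcal P\big(F_1(U)\Xi_1+F_2(U)\Xi_2\big)+Pz_0
\end{equation}
has a unique maximal solution in $\mathcal D^{\gamma,0}$. Here $\mathcal P$ is the abstract heat convolution from time $0$, and $Pz_0$ is lifted by its Taylor jet. The lifetime is lower semicontinuous in the model. Before that time, the reconstruction $z=\mathcal RU$ depends continuously on the model. If the lifetime is finite, then $z$ is unbounded.

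A solution of \eqref{eq:abstract} has the form $U=z\mathbf 1+\sum_iF_i(z)\I(\Xi_i)+\sum_lz_l\mathsf X_l$. So the coefficient of $\I(\Xi_1)\Xi_1$ in $F_1(U)\Xi_1$ is $DF_1(z)F_1(z)$. For the smooth model \eqref{eq:model}, reconstruction is evaluation at the base point, and hence
\begin{equation}\label{eq:system}
Lz=F_1(z)\xi_1+F_2(z)\xi_2-C\,DF_1(z)F_1(z).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
The abstract forms of the first and third equations in \eqref{eq:formal} together make up \eqref{eq:abstract} with
\[
F_1(a,b)=(g(a),g'(a)b),\qquad F_2(a,b)=(0,g(a)),\qquad z_0=(u_0,0).
\]
For the models of Lemma~\ref{lem:model}, \eqref{eq:system} is then the system solved by $(u_{\eps_n},v^h_{\eps_n})$. Let $T'$ be the lifetime of the abstract solution for the limit model. Letting $n\to\infty$ in both constructions gives $\mathcal RU=(u,v^h)$ before $\min(T,T')$.

If $T'<T$, then $\mathcal RU$ is bounded up to $T'$. If $T<T'$, then $u$ is bounded up to $T$. Each case contradicts one of the two blow-up criteria, so $T'=T$.

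The same argument with $F_1=F_2=g$ and $z_0=u_0$ identifies the abstract solution of the second equation. Its reconstruction is $u(\xi+h)$ and its lifetime is $T(\xi+h)$.
\end{proof}

\end{document}
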